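# A short proof of the He–Liao theorem on steady planar flows with density-dependent viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liao proved existence and regularity of solutions to the stationary inhomogeneous incompressible Navier–Stokes equations in a planar domain, with the density a prescribed bounded function of the stream function and the viscosity a function of the density. We give a short proof of the full theorem. Existence follows from a single Galerkin approximation of the original equation, with no regularization or linearization, even for discontinuous coefficients. Both regularity statements follow from one product rule and the constant-coefficient Stokes estimate.

## 1. The theorem and its history

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected $C^{1,1}$ domain, with outer normal $\nu$ and tangent $\tau=(\nu_2,-\nu_1)$. Write $\nabla^\perp=(\partial_2,-\partial_1)$, $(\nabla u)_{ij}=\partial_ju_i$ and $Su=\nabla u+(\nabla u)^T$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and integrals are over $\Omega$ unless indicated otherwise. Consider
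$$
\operatorname{div}(\rho u\otimes u)-\operatorname{div}(b(\rho)Su)+\nabla\Pi=f,\qquad
\operatorname{div}u=\operatorname{div}(\rho u)=0,\qquad u|_{\partial\Omega}=u_0, \tag{1}
$$
where $b\in C(\mathbb R;[\mu_*,\mu^*])$, $0<\mu_*\le\mu^*$, and $f\in H^{-1}(\Omega;\mathbb R^2)$. A *weak solution* of (1) is a pair $(\rho,u)\in L^\infty\times H^1$ such that $\rho\ge0$, $u$ has trace $u_0$, both divergence constraints hold in distributions, and the momentum equation holds when tested with divergence-free fields in $H^1_0$.

Given $\eta\in L^\infty(\mathbb R;[0,\infty))$, we seek solutions of Frolov's form $(\rho,u)=(\eta(\Phi),\nabla^\perp\Phi)$. Fix any Borel representative of $\eta$ with $0\le\eta\le\rho^*<\infty$, and put $\beta=b\circ\eta$. For $\Phi\in H^2(\Omega)$ define
$$
T(\Phi)=\beta(\Phi)\,Su-\eta(\Phi)\,u\otimes u\in L^2,\qquad u=\nabla^\perp\Phi .
$$
The problem for the stream function is to find $\Phi\in H^2(\Omega)$ with
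$$
\begin{gathered}
\int T(\Phi):\nabla v=\langle f,v\rangle\quad\text{for all }v\in V:=\nabla^\perp H^2_0(\Omega),\\
\Phi|_{\partial\Omega}=\Phi_0,\qquad \partial_\nu\Phi|_{\partial\Omega}=\Phi_1 .
\end{gathered}\tag{2}
$$
This is exactly the weak fourth-order problem of [HL], because for $v=\nabla^\perp\psi$,
$$
Su:\nabla v=\tfrac12Su:Sv=(\partial_{22}\Phi-\partial_{11}\Phi)(\partial_{22}\psi-\partial_{11}\psi)+4\,\partial_{12}\Phi\,\partial_{12}\psi .
$$

**Theorem** (He–Liao [HL, Theorem 1.5]). *Let $\Omega,\eta,b,f$ be as above.*

**(i)** *For all $\Phi_0\in H^{3/2}(\partial\Omega)$ and $\Phi_1\in H^{1/2}(\partial\Omega)$, problem (2) has a solution.*

**(ii)** *Let $u_0\in H^{1/2}(\partial\Omega;\mathbb R^2)$ satisfy $\int_{\partial\Omega}u_0\cdot\nu=0$. Let $\Phi_1=u_0\cdot\tau$, and let $\Phi_0$ be any function on $\partial\Omega$ with $\partial_\tau\Phi_0=-u_0\cdot\nu$. If $\Phi$ solves (2), then $(\eta(\Phi),\nabla^\perp\Phi)$ is a weak solution of (1).*

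**(iii)** *Suppose that $\Omega$ is $C^{2,1}$, $\eta$ is continuous, $f\in L^2$, and $(\Phi_0,\Phi_1)\in H^{5/2}\times H^{3/2}$ (or, in the setting of (ii), $u_0\in H^{3/2}$). Then every solution of (2) satisfies $\Phi\in W^{2,p}(\Omega)$ and $u\in W^{1,p}(\Omega)$ for all $1\le p<\infty$.*

**(iv)** *Let $k\ge2$ be an integer. Suppose that $\Omega$ is $C^{k+1,1}$, $\eta,b\in C^k_b(\mathbb R)$, $f\in H^{k-1}$, and $(\Phi_0,\Phi_1)\in H^{k+3/2}\times H^{k+1/2}$ (or $u_0\in H^{k+1/2}$). Then every solution of (2) satisfies $\Phi\in W^{k+1,p}(\Omega)$ and $u\in W^{k,p}(\Omega)$ for all $1\le p<\infty$. In particular, $u$ is Lipschitz.*

### Previous work

Leray [L] treated constant density and viscosity. For constant viscosity, Frolov [Fr] treated Hölder continuous $\eta$, and Santos [Sa] treated bounded $\eta$.

For variable viscosity, the only proof I know is that of He and Liao. It has five stages:

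1. Mollify $\eta$, $b$, $f$ and the boundary data.
2. Solve a linearized problem by the Leray–Schauder theorem.
3. Solve the regularized nonlinear problem by a second application of that theorem, with an a priori bound obtained by contradiction.
4. Repeat the contradiction argument and remove the regularization.
5. Obtain regularity from the Dong–Kim theory of higher-order systems with partially BMO coefficients [DK, Theorem 8.6], followed by a fourth-order $L^p$ bootstrap.

Zimmermann [Z] follows their argument to include odd viscosity, and states the higher regularity in the form $u\in H^{k+1}$. We also obtain this form.

### What is new

The contribution is the proof, which rests on two observations.

**Existence.** If $\Phi_n\to\Phi$ in $H^1$, then $\eta(\Phi_n)$ and $\beta(\Phi_n)$ converge in measure outside the stagnation set $\{u=0\}$, however rough $\eta$ is. On that set, both $Su$ and $u\otimes u$ vanish almost everywhere. Hence $T$ is already continuous, and Galerkin's method applies to (2) as it stands. One energy inequality, Brouwer's theorem and one passage to the limit replace stages 1–4.

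**Regularity.** Multiplying the stress by a smooth approximation of the reciprocal viscosity turns the equation into a small perturbation of the ordinary Stokes system on all of $\Omega$. This gives (iii), and the exact reciprocal gives (iv). No localization, variable-coefficient theory or fourth-order theory is needed.

The individual devices are classical. Galerkin's method for steady flows goes back to Fujita [Fu], and the logarithmic cutoff to Hopf [H]. Upgrading weak to strong convergence by monotonicity follows Leray and Lions [LL]. Lemma 1 is essentially the continuity theorem of Marcus and Mizel [MM]. Division by a differentiable viscosity is a known technique; see Abels [A, Lemma 4]. Everything we need from these sources is proved below.

### Standard facts used

Besides Brouwer's and Banach's fixed point theorems and the Sobolev, Rellich and trace theorems, we use the following facts.

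* If $z\in H^1(\Omega)$, then $\nabla z=0$ a.e. on $\{z=0\}$ [GT, Lemma 7.7].
* There is $d\in C^\infty(\Omega)$, comparable to $\operatorname{dist}(\cdot,\partial\Omega)$, with bounded gradient [St, Ch. VI, §2]. Hardy's inequality states that $\|w/d\|_2\le C\|\nabla w\|_2$ for $w\in H_0^1(\Omega)$ [T, Ch. II, §1].
* (De Rham.) An element of $H^{-1}(\Omega;\mathbb R^2)$ that annihilates all divergence-free fields in $H^1_0$ is the gradient of an $L^2$ function [T, Ch. I, §1].

For (iii) and (iv) only, we also use the classical theorem on the Stokes system [G, Theorem IV.6.1], [T, Ch. I, Proposition 2.3].

**(S)** *Let $m\ge1$ be an integer, $2\le p<\infty$, and $\Omega$ a bounded domain of class $C^{\max(m,2)}$. Let $K\in W^{m-2,p}(\Omega)$, and let $z_0\in W^{m-1/p,p}(\partial\Omega)$ have zero flux. Then*
$$
-\Delta z+\nabla q=K,\qquad \operatorname{div}z=0,\qquad z|_{\partial\Omega}=z_0
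$$
*has a solution $(z,q)\in W^{m,p}\times W^{m-1,p}$ with $\|z\|_{W^{m,p}}\le C(\|K\|_{W^{m-2,p}}+\|z_0\|_{W^{m-1/p,p}})$. Up to a constant in $q$, it is the only solution in $H^1\times L^2$.*

## 2. Continuity of $T$

**Lemma 1.** *Let $h:\mathbb R\to\mathbb R$ be bounded and Borel, let $H(t)=\int_0^th$, and let $\Phi\in H^1(\Omega)$.*

*(a) We have $\nabla H(\Phi)=h(\Phi)\nabla\Phi$. In particular, $\operatorname{div}(h(\Phi)\nabla^\perp\Phi)=0$.*

*(b) If $\Phi_n\to\Phi$ in $H^1$, then $h(\Phi_n)\to h(\Phi)$ in measure on $\{\nabla\Phi\ne0\}$.*

*Proof.* (a) For continuous $h$ this is the usual chain rule. By dominated convergence, the identity, read in distributions, is preserved under uniformly bounded pointwise limits of $h$. It therefore holds for all bounded Borel $h$.

(b) Since $H$ is Lipschitz, $H(\Phi_n)\to H(\Phi)$ in $L^2$. The gradients $h(\Phi_n)\nabla\Phi_n$ are bounded in $L^2$, so they converge weakly to $h(\Phi)\nabla\Phi$. As $\nabla\Phi_n\to\nabla\Phi$ strongly, we obtain
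$$
h(\Phi_n)\nabla\Phi\rightharpoonup h(\Phi)\nabla\Phi\quad\text{in }L^2 .
$$
Apply this also to $h^2$, and pair with $\nabla\Phi$. The result is $\|h(\Phi_n)\nabla\Phi\|_2\to\|h(\Phi)\nabla\Phi\|_2$. Hence the displayed convergence is strong, which implies (b). ∎

**Lemma 2.** *If $\Phi_n\rightharpoonup\Phi$ in $H^2(\Omega)$, $u_n=\nabla^\perp\Phi_n$ and $u=\nabla^\perp\Phi$, then*
$$
T(\Phi_n)-T(\Phi)=\beta(\Phi_n)\,S(u_n-u)+r_n,\qquad \|r_n\|_2\to0. \tag{3}
$$
*In particular, $T:H^2\to L^2$ is continuous.*

*Proof.* By Rellich's theorem, $\Phi_n\to\Phi$ in $W^{1,4}$. The remainder is
$$
r_n=\big(\beta(\Phi_n)-\beta(\Phi)\big)Su-\big(\eta(\Phi_n)-\eta(\Phi)\big)u\otimes u-\eta(\Phi_n)(u_n\otimes u_n-u\otimes u).
$$
The last term tends to zero in $L^2$ because $u_n\to u$ in $L^4$. The first two terms vanish a.e. on $\{u=0\}$, since $\nabla u=0$ a.e. there. On $\{u\neq0\}$ they tend to zero in $L^2$, by Lemma 1(b) and dominated convergence. ∎

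## 3. Existence

### Proof of (i)

For $w\in V$, integration by parts gives $\int\partial_iw_j\,\partial_jw_i=\int(\operatorname{div}w)^2=0$, with summation over $i,j$. Thus $\frac12\|Sw\|_2^2=\|\nabla w\|_2^2$, and for every $\Phi\in H^2$,
$$
\int\beta(\Phi)\,Sw:\nabla w=\frac12\int\beta(\Phi)|Sw|^2\ge\mu_*\|\nabla w\|_2^2 . \tag{4}
$$

**Step 1: the boundary data.** Take $G\in H^2(\Omega)$ with traces $\Phi_0,\Phi_1$. Take a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\zeta_\varepsilon=\theta(-\varepsilon\log d)$. Then $\zeta_\varepsilon=1$ near $\partial\Omega$, $|\nabla\zeta_\varepsilon|\le C\varepsilon/d$, and $\zeta_\varepsilon\to0$ pointwise in $\Omega$ as $\varepsilon\to0$.

The function $\Psi=\zeta_\varepsilon G\in H^2$ has the same traces as $G$. Put $a=\nabla^\perp\Psi$. For $w\in H^1_0$,
$$
\big\||a||w|\big\|_2\le\|\zeta_\varepsilon\nabla G\|_4\|w\|_4+C\varepsilon\|G\|_\infty\|w/d\|_2 .
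$$
Since $\|\zeta_\varepsilon\nabla G\|_4\to0$, the inequalities of Sobolev and Hardy allow us to fix $\varepsilon$ so that
$$
\rho^*\big\||a||w|\big\|_2\le\frac{\mu_*}2\|\nabla w\|_2\qquad\text{for all }w\in H_0^1. \tag{5}
$$

**Step 2: the Galerkin problems.** Let $\varphi\in C_c^\infty(\Omega)$, $w=\nabla^\perp\varphi$, $\Phi=\Psi+\varphi$ and $u=a+w$. Then
$$
(u\otimes u):\nabla w=a\cdot(u\cdot\nabla)w+\tfrac12\,u\cdot\nabla|w|^2 .
$$
By Lemma 1(a), $\int\eta(\Phi)\,u\cdot\nabla|w|^2=0$. Hence (5) gives
$$
\Big|\int\eta(\Phi)(u\otimes u):\nabla w\Big|\le\rho^*\|a\|_4^2\|\nabla w\|_2+\frac{\mu_*}2\|\nabla w\|_2^2 .
$$
Together with (4), this yields
$$
\int T(\Psi+\varphi):\nabla w-\langle f,w\rangle\ge\frac{\mu_*}2\|\nabla w\|_2^2-C_1\|\nabla w\|_2, \tag{6}
$$
where $C_1$ does not depend on $\varphi$.

Give $H_0^2$ the Hilbert norm $\|\nabla\nabla^\perp\varphi\|_2$. Choose finite-dimensional spaces $X_1\subset X_2\subset\dots\subset C_c^\infty(\Omega)$ whose union is dense in $H^2_0$. Define $P_n:X_n\to X_n$ by
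$$
(P_n\varphi,\psi)_{H^2_0}=\int T(\Psi+\varphi):\nabla\nabla^\perp\psi-\langle f,\nabla^\perp\psi\rangle,\qquad\psi\in X_n .
$$
By Lemma 2, $P_n$ is continuous. By (6), $(P_n\varphi,\varphi)_{H^2_0}>0$ on the sphere of radius $R=1+2C_1/\mu_*$. So $P_n$ has a zero $\varphi_n$ in the closed ball of radius $R$. Otherwise $\varphi\mapsto-RP_n\varphi/\|P_n\varphi\|$ would be a continuous self-map of that ball with no fixed point, contrary to Brouwer's theorem. With $\Phi_n=\Psi+\varphi_n$, we have
$$
\int T(\Phi_n):\nabla v=\langle f,v\rangle\qquad\text{for all }v\in\nabla^\perp X_n. \tag{7}
$$

**Step 3: the limit.** The sequence $\varphi_n$ is bounded in $H^2_0$, so $T(\Phi_n)$ is bounded in $L^2$. Along a subsequence, $\varphi_n\rightharpoonup\varphi$ in $H_0^2$ and $T(\Phi_n)\rightharpoonup\overline T$ in $L^2$. By (7) and density,
$$
\int\overline T:\nabla v=\langle f,v\rangle\qquad\text{for all }v\in V. \tag{8}
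$$
Put $\Phi=\Psi+\varphi$, $w_n=\nabla^\perp\varphi_n$ and $w=\nabla^\perp\varphi$. Using (7) with $v=w_n$ and (8) with $v=w$, we get
$$
\int T(\Phi_n):\nabla(w_n-w)=\langle f,w_n\rangle-\int T(\Phi_n):\nabla w\longrightarrow0 .
$$
Therefore (4) and (3) give
$$
\mu_*\|\nabla(w_n-w)\|_2^2\le\int\big(T(\Phi_n)-T(\Phi)-r_n\big):\nabla(w_n-w)\longrightarrow0 .
$$
Thus $\Phi_n\to\Phi$ in $H^2$, and $\overline T=T(\Phi)$ by continuity of $T$. By (8), $\Phi$ solves (2). ∎

### Proof of (ii)

Put $(\rho,u)=(\eta(\Phi),\nabla^\perp\Phi)$. Then $\operatorname{div}u=0$, and $\operatorname{div}(\rho u)=0$ by Lemma 1(a). The trace of $\nabla\Phi$ is $\Phi_1\nu+(\partial_\tau\Phi_0)\tau$, so
$$
u|_{\partial\Omega}=\Phi_1\tau-(\partial_\tau\Phi_0)\nu, \tag{9}
$$
which equals $u_0$.

It remains to check that every divergence-free $v\in H_0^1$ belongs to $V$. The extension of $v$ by zero is $\nabla^\perp\psi$ for some $\psi\in H^2_{\rm loc}(\mathbb R^2)$. This $\psi$ is constant on the connected set $\mathbb R^2\setminus\overline\Omega$. After subtracting that constant, $\psi\in H_0^2(\Omega)$. ∎

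## 4. Regularity

Let $\Phi$ solve (2) under the hypotheses of (iii), which are implied by those of (iv). Put $u=\nabla^\perp\Phi$, $\rho=\eta(\Phi)$ and $\mu=\beta(\Phi)$. The trace $u_0$ of $u$ has zero flux. By (9), it lies in $H^{3/2}(\partial\Omega)$ in case (iii), and in $H^{k+1/2}(\partial\Omega)$ in case (iv).

Since $\operatorname{div}(\rho u)=0$, we have $\operatorname{div}(\rho u\otimes u)=\rho(u\cdot\nabla)u$. By (2) and de Rham's theorem, there is $\Pi\in L^2$ such that
$$
-\operatorname{div}\sigma=F,\qquad\text{where }\ \sigma=\mu Su-\Pi I,\quad F=f-\rho(u\cdot\nabla)u .
$$
Here $\sigma\in L^2$. Also $F\in L^s$ for all $1\le s<2$, because $u\in L^r$ for all $r<\infty$.

For $g\in C^1(\overline\Omega)$, the product rule gives $-\operatorname{div}(g\sigma)=gF-\sigma\nabla g$. As $\operatorname{div}Su=\Delta u$, this reads
$$
-\Delta u+\nabla(g\Pi)=\operatorname{div}\big((g\mu-1)Su\big)+K_g,\qquad K_g=gF-\sigma\nabla g. \tag{10}
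$$

### Proof of (iii)

It suffices to treat $2<p<\infty$. For every $g\in C^1(\overline\Omega)$, Sobolev embedding gives
$$
K_g\in L^{2p/(p+2)}(\Omega)\subset W^{-1,p}(\Omega),\qquad u_0\in H^{3/2}(\partial\Omega)\subset W^{1-1/p,p}(\partial\Omega).
$$
For $z\in H^1(\Omega;\mathbb R^2)$, let $Mz$ be the Stokes velocity with boundary value $u_0$ and force $\operatorname{div}((g\mu-1)Sz)+K_g$. By (10), $Mu=u$.

Let $r\in\{2,p\}$. By (S) with $m=1$, the map $M$ sends $W^{1,r}$ to itself, and
$$
\|Mz-Mz'\|_{W^{1,r}}\le C_r\|g\mu-1\|_\infty\|z-z'\|_{W^{1,r}},
$$
with $C_r$ independent of $g$.

Since $\beta$ is continuous and $\Phi\in H^2\subset C(\overline\Omega)$, the function $1/\mu$ is continuous on $\overline\Omega$. Choose a polynomial $g$ so close to $1/\mu$ in the supremum norm that $M$ is a contraction on both spaces. Its fixed point in $W^{1,p}$ is also a fixed point in $W^{1,2}$, and so equals $u$. Hence $u\in W^{1,p}$ and $\Phi\in W^{2,p}$. ∎

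### Proof of (iv)

By (iii), $\Phi\in C^1(\overline\Omega)$. Since $\beta\in C^k$, we may take $g=1/\mu$ in (10). With $q=\Pi/\mu\in L^2$, this gives
$$
-\Delta u+\nabla q=\frac1{\beta(\Phi)}\,f-\frac{\eta(\Phi)}{\beta(\Phi)}\,(u\cdot\nabla)u+\frac{\beta'(\Phi)}{\beta(\Phi)}\,(Su-qI)\nabla\Phi. \tag{11}
$$
Suppose that $(u,q)\in H^{j+1}\times H^j$ for some $0\le j\le k-1$. This holds for $j=0$. Then $f$, $\nabla u$ and $q$ lie in $H^j$, and multiplication by each remaining factor on the right of (11) preserves $H^j$:

* The three scalar coefficients are $C^{k-1}$ functions of $\Phi\in H^{j+2}\subset C^j(\overline\Omega)$, so they lie in $C^j(\overline\Omega)$.
* The fields $u$ and $\nabla\Phi$ lie in $L^\infty\cap H^{j+1}$. Such functions multiply $H^j$ into itself. Indeed, in Leibniz's formula, a term in which the multiplier is not differentiated lies in $L^\infty\cdot L^2$, and every other term lies in $H^1\cdot H^1\subset L^2$.

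Thus the right side of (11) lies in $H^j$. By (S) with $m=j+2$ and $p=2$, we get $(u,q)\in H^{j+2}\times H^{j+1}$.

By induction, $u\in H^{k+1}\subset W^{k,p}$ and $\Phi\in H^{k+2}\subset W^{k+1,p}$ for all $p<\infty$. As $k\ge2$, the field $u$ is Lipschitz. This completes the proof of the theorem. ∎

## 5. Two remarks

**The stagnation set.** Lemma 1(b) cannot be extended to all of $\Omega$: take $h=\mathbf 1_{(0,\infty)}$ and $\Phi_n=1/n$. In [HL, §2.1, Step 3], weak-$*$ convergence of the mollified densities $\eta^\varepsilon(\Phi^\varepsilon)$ to $\eta(\Phi)$ is inferred from uniform convergence of $\Phi^\varepsilon$. That inference can fail where $\Phi$ is constant, for example with $\eta=\mathbf 1_{(0,\infty)}$, $\Phi^\varepsilon=\Phi=0$ and an even mollifier. Lemma 2 shows that no convergence of the coefficients is needed there. Similarly, Lemma 1(a), applied to functions $h$ that vanish a.e., shows that $T(\Phi)$ does not depend on the Borel representative of $\eta$.

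**Domains with holes.** The regularity statements in [HL] say "connected", under the standing assumption of simple connectivity. Parts (i), (iii) and (iv) hold without that assumption. The proof of (i) did not use it.

For (iii) and (iv), choose a point $x_j$ inside each hole. The compactly supported stream function $\psi$ of a divergence-free field $v\in H_0^1(\Omega)$ is constant on each hole, with value
$$
\psi(x_j)=-\frac1{2\pi}\int v\cdot\nabla^\perp\log|x-x_j| .
$$
So $V$ is the common kernel of these finitely many functionals. The identity in (2) therefore holds for all divergence-free $v\in H_0^1$ once we add to $f$ a suitable linear combination of the fields $\nabla^\perp\log|x-x_j|\in C^\infty(\overline\Omega)$. Section 4 then applies unchanged.
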